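\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\da}{\mathbb{A}}
\newcommand{\dO}{\mathbb{O}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dr}{\mathbb{R}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Noncommutative reciprocity laws and composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Osipov's noncommutative reciprocity laws for normal arithmetic surfaces and normal projective surfaces over a finite field. These laws say that a central extension of the adelic general linear group splits over the subgroups attached to a point, to a curve and to the function field. We write down the splittings on integral matrices. Along curves they are built from composition series, and the only global fact needed is the product formula.
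\end{abstract}

\section{Introduction}

In 2012, developing Kapranov's proposal \cite{K} of a two-dimensional Langlands correspondence, D.\,V.~Osipov \cite{O} studied a central extension of $GL_n(\da)$ by $\dr_+^*$. Here $\da$ is the adelic ring of a normal surface $X$, either arithmetic or projective over a finite field. His global result \cite[Theorem~1]{O} is that this extension splits canonically over the subgroups $GL_n(K_x)$, $GL_n(K_C)$ and $GL_n(K_X)$ attached to a closed point, to a curve and to the function field. This is the theorem we reprove. (The other theorem of \cite{O}, on categorical principal series, is local and independent of it, and we do not discuss it.)

The proof in \cite{O} passes to the stable group $SL$ and to the Steinberg group, and computes the resulting homomorphism on $K_2$ by commutators. It then applies Kato's complex for Milnor $K$-theory at a point, and the product formula along a curve. The same method is used in \cite{Otame}. For the related laws with $n=1$, see \cite{O05} and \cite{SW}.

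Later Osipov removed $K$-theory. In \cite{O17} and \cite{O21} he split the $\dz$-valued version of the extension on a smooth projective surface; \cite{O17} also has analogues for arithmetic surfaces. The shortest argument known to us is that of \cite[\S\S\,3,\,5]{O21}. In terms of measures, it normalizes a Haar measure on each quotient of two adelic lattices. For points it uses a compact open subgroup. For curves it uses a discrete cocompact subgroup, and this takes three steps. One needs the theorem that a global field is discrete and cocompact in its adeles, derived there from the finiteness of coherent cohomology. One has to carry both properties over to the quotients of lattices. Finally, one has to check that covolumes are multiplicative.

In this paper these three steps are replaced by one exchange of two terms in a composition series. A simple quotient of lattices is the adele ring of a global field, and the product formula says that its Haar measure does not depend on the choice of a generator. We multiply these measures along a composition series, and by Fubini's theorem the series does not matter. This treats $K_C$ and $K_X$ together, with no distinction between geometric, vertical and horizontal curves. The global input cannot be reduced further, because the law along a curve implies the product formula (Remark~\ref{necess}). A second, smaller simplification is that we lift only the monoid of integral matrices, so that measures have to be constructed only for nested lattices.

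Two ingredients are borrowed. At a point we keep Osipov's normalization by a compact open subgroup (\cite[proof of Proposition~5]{O}, \cite{O21}). The exchange argument is that of the Jordan--H\"older theorem, and its use to define determinants of modules of finite length is well known; compare \cite[\S\,4]{D} and \cite{St}. From \cite{O} we use only the definitions.

Here is the plan. In \S\,\ref{adeles} and \S\,\ref{ext} we recall the adelic ring and the central extensions. The whole proof is in \S\,\ref{rec}. In \S\,\ref{crit} we reduce it to integral matrices, in \S\,\ref{series} we construct the measures along curves, and in \S\,\ref{laws} we state and prove the theorem.

\section{Adeles and central extensions}

\subsection{The adelic ring}\label{adeles}

Throughout, $X$ is a normal integral scheme of dimension two and of finite type over $\dz$. It is either projective over a finite field, or proper and surjective over $\Spec\dz$ (an {\em arithmetic surface}). A {\em curve} is an integral closed subscheme $C\subset X$ of dimension one.

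Let $K_X$ be the function field of $X$, and let $K_C$ be its completion along $C$. The field $K_C$ has valuation ring $\oo_{K_C}$, a uniformizer $t_C$, and residue field $k(C)$, which is a global field. For a closed point $x$, let $\hat\oo_x$ be the completion of the local ring $\oo_x$. It is a normal domain, since $\oo_x$ is normal and excellent \cite[7.8.3]{EGA}. We put $K_x=(\oo_x\setminus 0)^{-1}\hat\oo_x$.

We spell out the definition of the adeles; see \cite{H}, and \cite[\S\,3.4]{O} for the archimedean part. Regard $N=\oo_{K_C}/t_C^r\oo_{K_C}$ as a quasi-coherent sheaf on $X$ supported on $C$, and put
$$
\da_{C,r}=\Bigl(\varinjlim_{\mathcal G}\ \prod_{x\in C}\hat{\mathcal G}_x\Bigr)\times (N\otimes_{\dz}\dr).
$$
Here $x$ runs over the closed points of $C$, and $\mathcal G$ over the coherent subsheaves of $N$ with generic stalk $N$. The profinite groups $\prod_x\hat{\mathcal G}_x$ are open in the first factor. The second factor is a finite-dimensional real vector space, and is zero unless $k(C)$ is a number field. Then
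$$
\dO=\prod_C\ \varprojlim_r\ \da_{C,r},\qquad \da=\dO\,[\,t_C^{-1}: C\subset X\,],
$$
where $t_C$ is given the component $1$ at every curve other than $C$. The ring $\da$ is denoted in \cite{O} by $\da_X$ in the geometric case and by $\da_X^{\rm ar}$ in the arithmetic case.

{\em Curves.} The quotient $\dO/t_C\dO=\da_{C,1}$ is the usual adele ring $\da_{k(C)}$ of the field $k(C)$. All places of $k(C)$ occur in it, because $C$ is proper and the archimedean factor is included. The restricted product $F=\prod'_C K_C$ with respect to the rings $\oo_{K_C}$ is a subring of $\da$. It contains $K_X$ diagonally and each $K_C$ as a direct factor.

{\em Points.} The components at a fixed closed point $x$ form direct factors $\da_x$ of $\da$ and $\dO_x$ of $\dO$, and $K_x\subset\da_x$ diagonally. The ring $\dO_x$ is the product of the completed localizations of $\hat\oo_x$ at the primes of height one that meet $\oo_x\setminus 0$. For $s\in\oo_x\setminus 0$,
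\begin{equation}\label{open}
\mbox{the image of $\hat\oo_x$ in $\dO_x/s\dO_x$ is compact and open.}
\end{equation}
Indeed, let $G$ be the image of $\oo_x$ in $\bigoplus_{C\ni x}\oo_{K_C}/s\oo_{K_C}$, and let $G'$ be the direct sum of its projections. The completion $\hat G'$ is compact and open by the definition of the topology. The module $G'/G$ is finitely generated and supported at $x$, hence finite. So the image $\hat G$ of $\hat\oo_x$ is closed and of finite index in $\hat G'$.

If $B$ is a subring of a direct factor of $\da$, we embed $GL_n(B)$ in $GL_n(\da)$ by placing the identity matrix in the complementary factor. This defines the subgroups $GL_n(K_x)$, $GL_n(K_C)$ and $GL_n(K_X)$. The last two lie in $GL_n(F)$.

\subsection{The central extensions}\label{ext}

Let $V$ be a locally compact abelian group and $V'$ a closed subgroup. Haar measures $m$ on $V/V'$ and $m'$ on $V'$ determine a Haar measure $m*m'$ on $V$ by
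\begin{equation}\label{weil}
\int_V f\,d(m*m')=\int_{V/V'}\int_{V'}f(v+w)\,dm'(w)\,dm(v).
\end{equation}
This operation is associative.

We recall the construction of \cite[\S\S\,3.2,\,3.4]{O}. Consider the submodules $E=g\dO^n$ of $\da^n$, where $g\in GL_n(\da)$. For $E\supset E'$ the group $E/E'$ is locally compact, and $GL_n(\da)$ acts by topological isomorphisms between these quotients. For $E\supset E'\supset E''$, the group $E'/E''$ is a closed subgroup of $E/E''$ with quotient $E/E'$. Let $\mu(E'\mid E)$ be the $\dr_+^*$-torsor of Haar measures on $E/E'$. This is extended to all pairs by the rule $\mu(E_1\mid E_2)\otimes\mu(E_2\mid E_3)=\mu(E_1\mid E_3)$, which for nested modules is given by \eqref{weil}. The pairs $(g,\mu)$ with $\mu\in\mu(\dO^n\mid g\dO^n)$ form a group under
$$
(g,\mu)(h,\mu')=(gh,\ \mu\otimes g(\mu')),
$$
and this group is a central extension
$$
1\lto\dr_+^*\lto\widetilde{GL_n(\da)}\stackrel{\theta}{\lto}GL_n(\da)\lto 1 .
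$$
(On an arithmetic surface every quotient $E/E'$ is the product of its finite and archimedean parts. So this is the Baer sum used in \cite{O}.)

Write $d(a)=\diag(a,1,\ldots,1)$. Let $a\in\da^*$ act on $\theta^{-1}(SL_n(\da))$ as conjugation by any lift of $d(a)$. The extension in the reciprocity laws is
$$
\widehat{GL_n(\da)}=\theta^{-1}(SL_n(\da))\rtimes\da^*\lto GL_n(\da),\qquad (y,a)\longmapsto\theta(y)\,d(a).
$$
It is also central, with kernel $\dr_+^*$.

We need the multiplication law only in the following case. If $g\in GL_n(\da)$ has entries in $\dO$, put $V_g=\dO^n/g\dO^n$. A Haar measure $m$ on $V_g$ gives a lift $[g,m]=(g,m^{-1})$ of $g$ to $\widetilde{GL_n(\da)}$. For two such matrices we have the exact sequence
\begin{equation}\label{seq}
0\lto V_h\stackrel{g}{\lto}V_{gh}\lto V_g\lto 0,
\end{equation}
and the multiplication law reads
\begin{equation}\label{law}
[g,m]\,[h,m']=[gh,\ m*g(m')].
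\end{equation}

\section{Reciprocity laws}\label{rec}

\subsection{Reduction to integral matrices}\label{crit}

\begin{prop}\label{monoid}
Let $B$ be a subring of a direct factor of $\da$. Let $R$ be a subring of $B$ such that $R\subset\dO$ and $B=S^{-1}R$, where $S=R\cap B^*$. Suppose that for every $g$ in the monoid $H=GL_n(B)\cap M_n(R)$ we are given a Haar measure $m_g$ on $V_g$, and that
\begin{equation}\label{mult}
m_{gh}=m_g*g(m_h)\qquad\mbox{for all } g,h\in H.
\end{equation}
Then these measures determine splittings of $\widetilde{GL_n(\da)}$ and of $\widehat{GL_n(\da)}$ over $GL_n(B)$.
\end{prop}

\begin{proof}
By \eqref{law} and \eqref{mult}, the map $\sigma(g)=[g,m_g]$ is multiplicative on $H$. A scalar $s\in S$ is central in $H$, so $\sigma(s)$ commutes with $\sigma(H)$. Every element of $GL_n(B)$ has the form $s^{-1}g$ with $s\in S$ and $g\in H$. Hence $\sigma(s^{-1}g)=\sigma(s)^{-1}\sigma(g)$ is a well-defined homomorphism, and it splits the first extension.

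For the second extension put
\begin{equation}\label{hat}
\hat\sigma\bigl(y\,d(a)\bigr)=(\sigma(y),a),\qquad y\in SL_n(B),\quad a\in B^*.
\end{equation}
The element $a$ acts as conjugation by the lift $\sigma(d(a))$, so it takes $\sigma(y)$ to $\sigma(d(a)\,y\,d(a)^{-1})$. Thus $\hat\sigma$ is a homomorphism.
\end{proof}

\subsection{Measures from composition series}\label{series}

We use the product formula in the following form \cite[\S\S\,12,\,16]{Ca}: {\em if $k$ is a global field and $b\in k^*$, then multiplication by $b$ preserves Haar measure on $\da_k$.} (It scales the measure by $\prod_v|b|_v$. That this equals $1$ follows, on taking norms, from unique factorization in $\dz$ or in $\mathbb F_q[u]$.)

Let $R=\prod_C\oo_{K_C}\subset F$. A {\em lattice} is an $R$-module $L=gR^n$ with $g\in GL_n(F)$. Equivalently, it is a product of $\oo_{K_C}$-lattices in the spaces $K_C^n$, almost all of which equal $\oo_{K_C}^n$. So for lattices $L\supset L'$ the module $L/L'$ has finite length, and every $R$-module between them is a lattice. We put
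$$
V(L/L')=\dO L/\dO L'=(L/L')\otimes_R\dO .
$$
This is one of the locally compact groups of \S\,\ref{ext}.

\begin{prop}\label{JH}
A choice of a Haar measure $\lambda_C$ on $\da_{k(C)}$ for each curve $C$ determines Haar measures $m(L,L')$ on all the groups $V(L/L')$, such that
$$
m(L,L'')=m(L,L')*m(L',L''),\qquad m(gL,gL')=g\bigl(m(L,L')\bigr)
$$
for all lattices $L\supset L'\supset L''$ and all $g\in GL_n(F)$.
\end{prop}

\begin{proof}
First let $L/L'$ be simple, so that $L/L'\simeq k(C)$ for some $C$. A generator $e$ gives an isomorphism $\da_{k(C)}\to V(L/L')$, $a\mapsto e\otimes a$. Changing $e$ composes it with multiplication by an element of $k(C)^*$. It is a homeomorphism: by elementary divisors, $L=hR^n$ and $L'=h\,d(t_C)R^n$ for some $h\in GL_n(F)$, and if $e$ is the first column of $h$, the isomorphism is induced by $h$. Let $m(L,L')$ be the image of $\lambda_C$. By the product formula it does not depend on $e$.

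In general, take a composition series $L=L_0\supset\ldots\supset L_l=L'$ and put
$$
m(L,L')=m(L_0,L_1)*\cdots*m(L_{l-1},L_l).
$$
For $l=0$ this is the unit mass. We show by induction on $l$ that the result does not depend on the series. Let two series begin with $L\supset M$ and $L\supset N$. If $M=N$, the induction hypothesis applies. Otherwise it allows us to continue both series through $M\cap N$, and identically from there on. So we may assume that $L'=M\cap N$, and then
$$
L/L'=M/L'\oplus N/L'.
$$
Choose generators $e$ of $M/L'\simeq k(C)$ and $f$ of $N/L'\simeq k(D)$, where possibly $C=D$. They also generate $L/N$ and $L/M$, respectively. The map
$$
\da_{k(C)}\times\da_{k(D)}\lto V(L/L'),\qquad (a,b)\longmapsto e\otimes a+f\otimes b,
$$
is a topological isomorphism, with inverse given by the projections to $V(L/N)$ and $V(L/M)$. The two series give the two iterated integrals with respect to $\lambda_C$ and $\lambda_D$. These are equal by Fubini's theorem.

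The first formula now follows by joining two composition series. The second holds because $g$ takes composition series to composition series and generators to generators.
\end{proof}

\subsection{Noncommutative reciprocity laws}\label{laws}

\begin{Th}[{Osipov \cite[Theorem~1]{O}}]\label{main}
Let $X$ be a normal arithmetic surface or a normal projective surface over a finite field, as in \S\,\ref{adeles}, and let $n\ge1$. The central extension $\widehat{GL_n(\da)}$ has canonical splittings over $GL_n(K_X)$, over $GL_n(K_C)$ for every curve $C$, and over $GL_n(K_x)$ for every closed point $x$. The extension $\widetilde{GL_n(\da)}$ also splits over these subgroups.
\end{Th}

\begin{proof}
{\em Curves and the function field.} Take $B=F$ and $R=\prod_C\oo_{K_C}$ in Proposition~\ref{monoid}, and put $m_g=m(R^n,gR^n)$. By Proposition~\ref{JH},
$$
m_{gh}=m(R^n,gR^n)*m(gR^n,ghR^n)=m_g*g(m_h).
$$
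So both extensions split over $GL_n(F)$, which contains $GL_n(K_X)$ and every $GL_n(K_C)$.

Replacing each $\lambda_C$ by $c_C\lambda_C$ multiplies $m_g$ by $\prod_C c_C^{\,\nu_C(\det g)}$, where $\nu_C$ is the valuation of $K_C$. This changes $\sigma$ by a character of the determinant. By \eqref{hat} it does not change $\hat\sigma$, which is therefore canonical.

{\em Points.} Take $B=K_x$ and $R=\hat\oo_x$. For $g\in H$ we have $V_g=\dO_x^n/g\dO_x^n$. Let $U_g\subset V_g$ be the image of $R^n$. Choose $s\in\oo_x\setminus0$ with $sg^{-1}\in M_n(R)$. The quotient map $V_s\to V_g$ takes $U_s$ onto $U_g$, so $U_g$ is compact and open by \eqref{open}. Define $m_g$ by $m_g(U_g)=1$. This involves no choice.

An element of $K_x\cap\dO_x$ is integral at the height one primes of $R$ that meet $\oo_x\setminus0$. At the other height one primes its denominator is a unit. Since $R$ is normal, $K_x\cap\dO_x=R$.

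So if $v\in R^n\cap g\dO_x^n$, then $g^{-1}v\in K_x^n\cap\dO_x^n=R^n$. This shows that \eqref{seq} restricts to an exact sequence
$$
0\lto U_h\stackrel{g}{\lto}U_{gh}\lto U_g\lto0 .
$$
By \eqref{weil}, the measure $m_g*g(m_h)$ gives $U_{gh}$ the mass $m_g(U_g)\,m_h(U_h)=1$. Thus \eqref{mult} holds, and Proposition~\ref{monoid} completes the proof.
\end{proof}

\begin{nt}
Our splittings of $\widehat{GL_n(\da)}$ coincide with those of \cite{O}. For an infinite field $B$ the group $SL_n(B)$ is perfect, so at most one splitting over $GL_n(B)$ sends every $d(a)$ to $(1,a)$. Both constructions have this property, which settles the cases $K_X$ and $K_C$.

At a point, the splitting of \cite{O} is restricted from $GL_n(\Frac\hat\oo_x)$, with the adeles formed from all height one primes of $\hat\oo_x$. Our argument applies there too, with $s$ any nonzero element of $\hat\oo_x$, and gives the same splitting by uniqueness. The additional primes contribute nothing to $V_g$ when $g\in GL_n(K_x)$.
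\end{nt}

\begin{nt}\label{necess}
For $n\ge2$, a splitting over $GL_n(K_C)$ implies the product formula for $k(C)$. Let $a\in\oo_{K_C}^*$ have residue $b$. Put $u=\diag(a,a^{-1},1,\ldots,1)$ and $g=d(t_C)$, so that $ug=gu$. Then $V_u=0$, and $u$ acts on $V_g=\da_{k(C)}$ as multiplication by $b$. By \eqref{law},
$$
[u,1]\,[g,\lambda_C]=[ug,\,b(\lambda_C)],\qquad [g,\lambda_C]\,[u,1]=[ug,\,\lambda_C].
$$
Since $u\in SL_n(K_C)$, the lifts of $u$ and $g$ have the same commutator in both extensions. If either extension splits over $GL_n(K_C)$, these lifts commute, and so $b$ preserves $\lambda_C$.
\end{nt}

\end{document}
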